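# A Minimal Ideal Gas of Spinons and Holons for the Multicomponent *t-J* Model with Inverse-Square Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the supersymmetric *t-J* model with $1/\sin^2$ exchange and hopping, with $K$ fermionic and $L\le K$ bosonic states per site, is an ideal gas with Haldane's exclusion statistics at all temperatures and chemical potentials. The gas has $2K+L-2$ species: $K$ spinons, $K-2$ composites of spinons, and $L$ holons. We solve its constitutive equations explicitly. On a ring of any size, its occupation patterns correspond one-to-one to the levels of the model, counted with multiplicity. Extra species are unavoidable: for $K\ge3$, no statistical matrix for $K+L$ species reproduces the thermodynamics. Among spinon-holon gases with reciprocal statistics, $2K+L-2$ is the smallest possible number of species.

KEYWORDS: *t-J* model, Haldane-Shastry chain, fractional exclusion statistics, spinon, holon, parafermion

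## §1. Introduction

The Haldane-Shastry chain [1] and the supersymmetric *t-J* model with $1/\sin^2$ couplings [2] are the standard lattice examples of fractional exclusion statistics [3,4]. The spin-1/2 chain is an ideal gas of two spinon species [5]. Kato and Kuramoto [6] derived the thermodynamic potential of the SU($K$,1) *t-J* model. For $K=2$ they identified it, at every temperature, with that of an ideal gas of two spinons and one holon. For $K\ge3$ they obtained a free-particle picture of the doped model only at low temperature, with g-ons in the polarized case and parafermions in the unpolarized one. They left the equivalence at all temperatures open, and asked for a scheme containing both kinds of statistics.

The spectrum has since been mapped onto a vertex model [7,8]. Using this map, Basu-Mallick *et al.* [9] rederived the potential. They conjectured that all SU($K$,1) chains of this type can be recast as free spinons and holons, and noted that only $K=2$ had been settled.

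The closest result concerns half filling. Continuing the work of ref. [10], Bouwknegt, Chim and Ridout [11] described the level-one SU($K$) Wess-Zumino-Witten theory, which is the low-energy limit of the spin chain, by $K$ spinons and $K-2$ composites. The idea of adding these composites is theirs. To our knowledge it has not been carried over to the doped model or to the individual levels of a finite ring, and the extra species have not been shown to be necessary.

In this paper we treat these three questions for the SU($K,L$) model. In §2 we specify the model and the class of ideal gases. In §3 we construct a gas of $2K+L-2$ species and prove its equivalence to the model at all temperatures. In §4 we establish the correspondence level by level for finite size. In §5 we prove two lower bounds on the number of species. It follows that the conjecture of ref. [9] is true if composites are admitted, and false for every $K\ge3$ if only $K$ spinons and one holon are allowed. Earlier methods are compared with ours in §6.

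## §2. Formulation

We first recall the spectrum and the thermodynamic potential of the model. We then define what it means for an ideal gas to represent it.

### 2.1 The model

Each of $N$ sites carries $K\ge2$ fermionic and $L$ bosonic states, with $0\le L\le K$. The Hamiltonian is
$$
{\cal H}=\frac{\pi^2}{N^2}\sum_{i<j}\frac{1-\tilde P_{ij}}{\sin^2[\pi(i-j)/N]},\tag{2.1}
$$
where $\tilde P_{ij}$ is the graded permutation. For $L=1$ this is the *t-J* model of ref. [6], shifted by the constant $\pi^2(N^2-1)/6N$. For $L=0$ it is the half-filled SU($K$) chain. We write $n_\sigma$ and $h_\sigma$ for the numbers of fermions and bosons of *flavor* $\sigma$.

Regard the $K+L$ states as ordered letters. A word of $N$ letters has a *cut* at $j<N$ if its $j$-th letter is greater than the next one, or if the two are equal and fermionic. We use the following known result [7,8]. At given $n_\sigma$ and $h_\sigma$, the eigenvalues of ${\cal H}$, with multiplicity, are
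$$
E=\sum_{\text{cuts }j}\epsilon(j),\qquad \epsilon(j)=\frac{2\pi^2j(N-j)}{N^2},\tag{2.2}
$$
with one eigenvalue for each word having these numbers of letters. The order of the letters is immaterial (Appendix A), and we choose
$$\text{boson }1<\text{fermion }1<\text{boson }2<\text{fermion }2<\cdots .$$
In terms of the rapidity $p=\pi(2j/N-1)$, we have $\epsilon(j)=\epsilon_0(p)\equiv(\pi^2-p^2)/2$.

Let $y_\sigma=e^{\zeta_\sigma/T}$ and $x_\sigma=e^{\mu_\sigma/T}$ be the fugacities of the fermions and bosons, and let $\eta$ be the vector of their $K+L$ logarithms. For $\sigma>L$ we put $x_\sigma=h_\sigma=0$. For real $t$, define $X$ by
$$
q_K=e^t,\qquad q_k\equiv\prod_{\sigma\le k}f_\sigma,\qquad f_\sigma\equiv\frac{1-x_\sigma X}{1+y_\sigma X}.\tag{2.3}
$$
We take $X$ in the interval where all $1-x_\sigma X$ and $1+y_\sigma X$ are positive. There $q_K$ decreases from $\infty$ to $0$, so $X$ is unique and smooth, and it vanishes at $t=0$. We also introduce the positive quantities
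$$
\kappa_k=x_k+y_kf_k=\frac{1-f_k}{X},\qquad \lambda_k=\sum_{l\le k}q_{l-1}\kappa_l=\frac{1-q_k}{X},\qquad\lambda\equiv\lambda_K .\tag{2.4}
$$
They satisfy
$$
\lambda_k=\lambda_{k-1}+q_{k-1}\kappa_k=f_k\lambda_{k-1}+\kappa_k .\tag{2.5}
$$

In the limit $N\to\infty$ the thermodynamic potential is
$$
\frac{\Omega}{N}=-\frac{T}{2\pi}\int_{-\pi}^{\pi}{\rm d}p\,\ln\lambda(t,\eta),\qquad t=-\frac{\epsilon_0(p)}{T}.\tag{2.6}
$$
For $L=1$ this is the formula of ref. [6]. Its general form was proposed in ref. [9] (see also ref. [12]), and Appendix A gives a short proof.

Let $\bar C$, $\bar n_\sigma$ and $\bar h_\sigma$ be the derivatives of $\ln\lambda$ with respect to $t$, $\ln y_\sigma$ and $\ln x_\sigma$. Differentiating eq. (2.3) and $\lambda=(1-e^t)/X$ gives
$$
\bar C=M-\frac{e^t}{1-e^t},\qquad \bar n_\sigma=\frac{My_\sigma X}{1+y_\sigma X},\qquad \bar h_\sigma=\frac{Mx_\sigma X}{1-x_\sigma X}.\tag{2.7}
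$$
Here $M=-\partial_t\ln|X|$ is fixed by $\sum_\sigma(\bar n_\sigma+\bar h_\sigma)=1$. The product $MX$ is positive and smooth, also at $t=0$. Hence $\bar n_\sigma>0$ for all $\sigma$, and $\bar h_\sigma>0$ for $\sigma\le L$.

### 2.2 Ideal gases

An ideal gas of $r$ species is specified by real constants $G_a$, $g_{ab}$, $e_a$ and constant vectors $v_a$. As in ref. [6], the one-particle energies $\epsilon_a(p)$ are linear in $\epsilon_0(p)$ and in the chemical potentials:
$$\ln z_a\equiv-\epsilon_a/T=e_at+v_a\cdot\eta .$$
At each rapidity, the densities $\rho_a$ of particles and $\rho_a^*$ of empty orbitals obey
$$
\rho_a^*=G_a-\sum_bg_{ab}\rho_b .\tag{2.8}
$$
The entropy density is $\sum_a[(\rho_a+\rho_a^*)\ln(\rho_a+\rho_a^*)-\rho_a\ln\rho_a-\rho_a^*\ln\rho_a^*]$. It is concave, so a stationary point of the potential is a global minimum.

Put $w_a=\rho_a^*/\rho_a$, $\xi_a=1/(1+w_a)$ and $\ell_a=-\ln(1-\xi_a)$. Stationarity gives the constitutive equations [4]
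$$
\ln z_a=\ln\xi_a+\sum_bg_{ba}\ell_b .\tag{2.9}
$$
The potential of the gas is eq. (2.6) with $\ln\lambda$ replaced by
$$
\varphi=e_0t+v_0\cdot\eta+\sum_aG_a\ell_a,\tag{2.10}
$$
where the constants $e_0$ and $v_0$ describe the vacuum. The differential of eq. (2.9) is
$$
{\rm d}\ln z_a=\sum_bJ_{ab}\,{\rm d}\ell_b,\qquad J_{ab}=w_a\delta_{ab}+g_{ba}.\tag{2.11}
$$
Together with eq. (2.8), it yields
$$
\sum_aG_a\,{\rm d}\ell_a=\sum_a\rho_a\,{\rm d}\ln z_a .\tag{2.12}
$$

We say that the gas *represents* the model if two conditions hold:

- Equations (2.8) and (2.9) have a smooth solution with $0<\rho_a,\rho_a^*<\infty$ for all $\eta$ and all $t\le0$. The value $t=0$ corresponds to the band edge.
- The potential of this solution equals eq. (2.6) for all $T$ and $\eta$.

The second condition is equivalent to
$$
\varphi(t,\eta)=\ln\lambda(t,\eta)\qquad(t\le0).\tag{2.13}
$$
Indeed, let $F(u)$ be the difference of the two sides at $t=-u$. Equality of the potentials means $\int_0^{u_0}F(u)(u_0-u)^{-1/2}{\rm d}u=0$ for every $u_0=\pi^2/2T$. Abel's inversion formula then gives $F=0$.

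## §3. Equivalence to an Ideal Gas at All Temperatures

We first introduce the gas, and then verify by direct calculation that it represents the model.

The species are $s_k$ and $b_k$ for $2\le k\le K$, and $h_\sigma$ for $1\le\sigma\le L$. The same symbols denote their numbers $N_a$, and we set $s_1=0$. The vacuum is the half-filled singlet.

The particle $s_k$ is a missing fermion of flavor $k$, while $b_k$ removes one fermion of each flavor $1,\dots,k-1$. Thus $b_2,s_2,\dots,s_K$ are the $K$ spinons, $b_3,\dots,b_K$ are their composites, and the $h_\sigma$ are holons. We take
$$
G_{s_k}=G_{h_\sigma}=\frac1K,\qquad G_{b_k}=\frac{k-1}{K},\qquad e_a=c_aG_a,\tag{3.1}
$$
with $c_a=-1$ for the holons and $c_a=1$ otherwise. The fermion numbers are
$$
n_\sigma=C-s_\sigma-\sum_{l>\sigma}b_l,\qquad C\equiv\frac NK+\sum_ae_aN_a .\tag{3.2}
$$
Put $\Lambda_k=\sum_{\sigma\le k}(n_\sigma+h_\sigma)$. The definition of $C$ is equivalent to $\Lambda_K=N$.

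The statistics is defined by the following numbers of empty orbitals:
$$
h_\sigma^*=n_\sigma,\qquad s_k^*=n_k+h_k-b_k,\qquad b_k^*=\Lambda_{k-1}-s_k .\tag{3.3}
$$
Substitution of eq. (3.2) brings these to the form $N_a^*=G_aN-\sum_bg_{ab}N_b$, with
$$
\begin{gathered}
g_{ab}=B_{ab}-KG_ae_b,\\
B_{s_ks_l}=\delta_{kl},\qquad B_{s_kb_l}=B_{b_ls_k}=[k\le l],\qquad B_{b_kb_l}=\min(k,l)-1,\\
B_{h_\sigma s_k}=-B_{s_kh_\sigma}=\delta_{\sigma k},\qquad B_{h_\sigma b_k}=-B_{b_kh_\sigma}=[\sigma<k],\qquad B_{h_\sigma h_\tau}=0 .
\end{gathered}\tag{3.4}
$$
A bracket equals 1 if the enclosed condition holds and 0 otherwise. The matrix satisfies
$$
c_ag_{ab}=c_bg_{ba}.\tag{3.5}
$$
For example, in the SU(3,1) model with the ordering $(b_2,s_2,s_3,b_3,h_1)$,
$$
g=\frac13\begin{pmatrix}2&2&-1&1&-2\\2&2&-1&1&1\\-1&-1&2&1&1\\1&1&1&2&-1\\2&-1&-1&1&1\end{pmatrix}.
$$

With $\bar\zeta=\sum_\sigma\zeta_\sigma/K$, the one-particle energies are
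$$
\epsilon_{s_k}=\frac{\epsilon_0}{K}+\zeta_k-\bar\zeta,\qquad
\epsilon_{b_k}=\sum_{\sigma<k}\Big(\frac{\epsilon_0}{K}+\zeta_\sigma-\bar\zeta\Big),\qquad
\epsilon_{h_\sigma}=\bar\zeta-\mu_\sigma-\frac{\epsilon_0}{K}.\tag{3.6}
$$

**Result I.** *This gas represents the SU($K,L$) model. Its constitutive equations are solved by*
$$
\xi_{s_k}=\frac{f_k\lambda_{k-1}}{\lambda_k},\qquad
\xi_{b_k}=\frac{q_{k-1}\kappa_k}{\lambda_k},\qquad
\xi_{h_\sigma}=\frac{x_\sigma}{\kappa_\sigma},\qquad
\rho_a=c_a\,\partial_t\ell_a,\tag{3.7}
$$
*and at all temperatures and chemical potentials*
$$
\frac\Omega N=\frac{\pi^2}{3K}-\bar\zeta-\frac{T}{2\pi}\sum_aG_a\int_{-\pi}^{\pi}{\rm d}p\,\ln(1+w_a^{-1}).\tag{3.8}
$$

To show this, put $C_k=n_k+s_k$. By eq. (3.2), we have $C_1=n_1$, $C_k=C_{k-1}+b_k$ and $C_K=C$. Equation (3.3) then gives
$$
s_k+s_k^*=C_{k-1}+h_k,\qquad b_k+b_k^*=\Lambda_{k-1}-C_{k-1}+n_k,\qquad s_k^*+b_k=n_k+h_k .\tag{3.9}
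$$
Conversely, eq. (3.9) together with $C_k=n_k+s_k$, $\Lambda_K=N$ and $h_\sigma^*=n_\sigma$ implies eqs. (3.2) and (3.3).

From eqs. (2.4) and (2.5) we find
$$
1-\xi_{s_k}=\frac{\kappa_k}{\lambda_k},\qquad 1-\xi_{b_k}=\frac{\lambda_{k-1}}{\lambda_k},\qquad 1-\xi_{h_\sigma}=\frac{y_\sigma f_\sigma}{\kappa_\sigma}.
$$
Hence $0<\xi_a<1$ for all real $t$.

We now evaluate $\prod_a\xi_a^{N_a}(1-\xi_a)^{N_a^*}$, treating $N$ and the $N_a$ as independent real variables. By eq. (3.3), the pair $s_k,b_k$ contributes
$$
f_k^{s_k}\,q_{k-1}^{b_k}\,\kappa_k^{n_k+h_k}\,\lambda_{k-1}^{\Lambda_{k-1}}\,\lambda_k^{-\Lambda_k}.
$$
The holon $h_k$ contributes $x_k^{h_k}(y_kf_k)^{n_k}\kappa_k^{-n_k-h_k}$. For $k>L$ this expression equals 1, so it may be included for every $k$.

Put $F_k=q_k^{C_k}\lambda_k^{-\Lambda_k}$ and $F_0=1$. The factors with index $k$ multiply to $x_k^{h_k}y_k^{n_k}F_k/F_{k-1}$; for $k=1$ only the holon factor is present. The product over $k$ telescopes, and its logarithm is
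$$
\sum_a\big(N_a\ln\xi_a-N_a^*\ell_a\big)=Ct+\sum_{\sigma\le K}n_\sigma\ln y_\sigma+\sum_{\sigma\le L}h_\sigma\ln x_\sigma-N\ln\lambda .\tag{3.10}
$$
Both sides are linear in $N$ and the $N_a$. The coefficient of $N_a$ gives eq. (2.9) with the energies (3.6). The coefficient of $N$ gives
$$\ln\lambda=\frac tK+\frac{\bar\zeta}{T}+\sum_aG_a\ell_a ,$$
which yields eq. (3.8) upon integration.

It remains to check the densities. Apply eq. (2.11) to the $t$ derivative, multiply by $c_a$, and use eq. (3.5). This shows that $\rho_a=c_a\partial_t\ell_a$ and $\rho_a^*=w_a\rho_a$ satisfy eq. (2.8).

To prove positivity, set $N=1$ and $N_a=\rho_a$ in the linear relations above. By eq. (2.12), $n_\sigma$ and $h_\sigma$ then equal $\bar n_\sigma$ and $\bar h_\sigma$. This settles the holons. For the other species, eq. (3.9) reads
$$
s_k+s_k^*=\bar n_1+\bar h_k+\sum_{l<k}b_l,\qquad b_k+b_k^*=\bar h_1+\bar n_k+\sum_{l<k}s_l^* .
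$$
Since $\rho_a$ and $\rho_a^*$ have the same sign, induction on $k$ shows that all densities are positive. This completes the proof of Result I.

Equation (3.8) holds whether or not some chemical potentials coincide. The g-ons and the parafermions of ref. [6] are therefore limits of a single gas with a fixed statistical matrix.

The parafermion is easily seen. Take $L=0$ with equal $\zeta_\sigma$, and put $S_k=\sum_{m<k}e^{-m\epsilon_0/KT}$, where $m$ starts from 0. Then $\ell_{s_k}=\ln S_k$ and $\ell_{b_k}=\ln(S_k/S_{k-1})$, so that $\sum_aG_a\ell_a=\ln S_K$. This agrees with refs. [6,10,11].

## §4. State Counting on a Finite Ring

We next show that the gas also describes the individual levels for finite $N$. An *occupation pattern* consists of two pieces of data:

- integers $N_a\ge0$ for which $C$ is an integer and all $N_a^*\ge0$;
- for each species, a choice of $N_a$ occupied orbitals out of $N_a+N_a^*$ ordered ones.

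**Result II.** *For every $N$, the words of §2 correspond one-to-one to the occupation patterns, with fermion numbers given by eq. (3.2). The number of states with given $N_a$ is therefore exactly*
$$
W=\prod_a\binom{N_a+N_a^*}{N_a}.\tag{4.1}
$$
*The correspondence assigns to each orbital a rapidity index $j\in\{1,\dots,N\}$, increasing along the orbitals of each species. The energy is exactly*
$$
E=\sum_{j=1}^N\epsilon(j)-\sum_{\text{occupied }h_1}\epsilon(j)-\sum_{k=2}^K\ \sum_{\text{empty }s_k}\epsilon(j).\tag{4.2}
$$
*In terms of the particles alone, for every state and every $N$,*
$$
E=\frac1K\sum_{j=1}^N\epsilon(j)+\sum_a e_a\sum_{\text{occupied }a}\epsilon(j)+R,\qquad|R|\le\frac{(K-1)\pi^2}{2}.\tag{4.3}
$$

The construction adds one flavor at a time. That one such step produces two binomial coefficients is familiar from Stanley's shuffle theorem [13]. Here we also need to control the position of every cut. For this we use a rotation within blocks, similar to the one in Foata's transformation [14].

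### 4.1 Orbitals of a word

Every orbital will be a letter of the word, and its index $j$ will be the position of that letter. The orbitals of $h_\sigma$ are the letters of flavor $\sigma$, and the bosons are the occupied ones.

Let $U_k$ be the subword formed by the flavors $\le k$. We mark its letters with 0 or 1 so that the following property holds:

(P) A letter of $U_k$ other than the last has mark 1 if and only if it is followed by a cut in $U_k$.

For $k=1$, we mark bosons with 0 and fermions with 1. Then (P) holds.

Now let $k\ge2$, and suppose that $U_{k-1}$ has been marked. Call its letters *old* and the letters of flavor $k$ *new*; we refer to this as the *age* of a letter. Divide the letters of $U_k$ into two classes:

- class S consists of the old letters with mark 1 and the new bosons;
- class B consists of the old letters with mark 0 and the new fermions.

Split $U_k$ into blocks by ending a block after each letter of class B and at the end of the word. Give each letter a *bit*, namely the age of the next letter in its block. The last letter of a block receives the age of the first letter of that block.

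The letters of class S are the orbitals of $s_k$, and those with bit "old" are occupied. The letters of class B are the orbitals of $b_k$, and those with bit "new" are occupied. In $U_k$ we give mark 1 to the new fermions and to the occupied orbitals of $s_k$. All other letters get mark 0.

To verify (P), consider a letter that is not last in $U_k$. New letters are greater than old ones, and two adjacent old letters are also adjacent in $U_{k-1}$. Therefore:

- an old letter with mark 0 is never followed by a cut;
- a new fermion is always followed by a cut;
- a letter of class S is followed by a cut exactly when the next letter is old, that is, when its bit is "old".

These are the marks we assigned.

Let $C_k$ now denote the number of marks 1 in $U_k$, so that $C_k=n_k+s_k$. Counting the letters of class S, the letters of class B, and the bits "new" gives the three relations (3.9). Every word thus yields an occupation pattern.

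Conversely, the holon pattern fixes the subword of each flavor. Appendix B shows that any patterns of $s_k$ and $b_k$ obeying eq. (3.9) determine exactly one interleaving of the flavor-$k$ subword with $U_{k-1}$. By induction on $k$ the correspondence is one-to-one, and eq. (4.1) follows.

### 4.2 Energy

By (P) and $\epsilon(N)=0$, the energy is the sum of $\epsilon(j)$ over the sites with mark 1 in $U_K$. A letter first acquires mark 0 either as a boson of flavor 1 or as an empty orbital of some $s_k$. At all later steps it belongs to class B and keeps that mark. This proves eq. (4.2).

Next, restrict all counts to the sites $\le j$. The relation $C_k=n_k+s_k$ and the first two relations in eq. (3.9) remain exact. The bits of a block are its ages rotated by one place, so the third relation becomes
$$
s_k^*(j)+b_k(j)=n_k(j)+h_k(j)+\theta_k(j),\qquad|\theta_k(j)|\le1,\qquad\theta_k(0)=\theta_k(N)=0 .
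$$
Hence eqs. (3.2) and (3.3) hold for the restricted counts, with $N$, $b_k$, $b_k^*$ replaced by $j$, $b_k-\theta_k$, $b_k^*+\theta_k$. In this sense the exclusion rule is local in rapidity already at finite $N$. In particular,
$$
C_K(j)=\frac jK+\sum_ae_aN_a(j)-\Theta(j),\qquad\Theta=\sum_{k}\frac{k-1}{K}\theta_k,\qquad|\Theta|\le\frac{K-1}{2}.
$$
Insert this into $E=\sum_j\epsilon(j)[C_K(j)-C_K(j-1)]$ and sum the last term by parts. We obtain eq. (4.3) with
$$R=\sum_{j<N}\Theta(j)\,[\epsilon(j+1)-\epsilon(j)].$$
The total variation of $\epsilon$ is at most $\pi^2$, which gives the bound on $R$ and completes the proof.

For $K=2$ and $L=1$, put $P=(N-s_2-b_2-h_1)/2$. Equation (4.1) becomes
$$
W=\frac{(P+s_2+h_1)!}{P!\,s_2!\,h_1!}\binom{P+h_1+b_2}{b_2},
$$
which is the count of ref. [6]. Their statistical matrix and ours correspond to two ways of splitting the trinomial coefficient into binomial ones.

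## §5. Lower Bounds on the Number of Species

We now ask whether a smaller gas could represent the model. We consider first an arbitrary statistical matrix, and then a reciprocal one.

### 5.1 Arbitrary statistics

**Result III.** *A gas representing the SU($K,L$) model has $r\ge K+L$ species. If $K\ge3$, it has $r\ge K+L+1$.*

For $t<0$, eq. (2.7) gives $f_\sigma=(M-\bar n_\sigma)/(M+\bar h_\sigma)$. Conversely, any positive $\bar n_1,\dots,\bar n_K,\bar h_1,\dots,\bar h_L$ with unit sum, and any $M>\max_\sigma\bar n_\sigma$, arise from some $(t,\eta)$ with $t<0$.

Fix $\bar n$ and $\bar h$, and put $P_+=\prod_{\sigma\le K}(M+\bar h_\sigma)$ and $P_-=\prod_{\sigma\le K}(M-\bar n_\sigma)$. Then
$$
e^t=\frac{P_-}{P_+},\qquad\bar C(M)=M+1-\frac{P_+}{P_+-P_-}.\tag{5.1}
$$
The polynomials $P_\pm$ are coprime, and $P_+-P_-$ is monic of degree $K-1$. Thus $\bar C(M)$ is finite at infinity and has $K-1$ poles, counted with multiplicity. It is a rational function of degree $K-1$. In particular it is not constant, so the points $(\bar C,\bar n,\bar h)$ cover an open subset of an affine space ${\cal A}$ of dimension $K+L$.

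For any representing gas, eqs. (2.12) and (2.13) give
$$
(\bar C,\bar n,\bar h)=(e_0,v_0)+\sum_a\rho_a\,(e_a,v_a).\tag{5.2}
$$
Hence $r\ge K+L$.

Suppose that $r=K+L$. The vectors $(e_a,v_a)$ then form a basis of the directions of ${\cal A}$, and all $\rho_a$ and $\rho_a^*$ are affine functions on ${\cal A}$. One of these directions is $(1,0)$, so $t$ is a linear combination of the $\ln z_a$. By eq. (2.9), $t$ is therefore a linear combination of logarithms of affine functions on ${\cal A}$.

At fixed $\bar n$ and $\bar h$, there is consequently a rational function ${\cal R}$ such that
$$
\sum_{\sigma\le K}\Big(\frac1{M-\bar n_\sigma}-\frac1{M+\bar h_\sigma}\Big){\rm d}M={\cal R}(\bar C)\,{\rm d}\bar C .\tag{5.3}
$$
Both sides are rational in $M$, so the equality holds on the whole Riemann sphere.

The poles of the left side are at $M=\bar n_\sigma$, where $\bar C=\bar n_\sigma$, and at $M=-\bar h_\sigma$, where $\bar C=1-\bar h_\sigma>\bar n_1$. Choose the $\bar n_\sigma$ distinct. Then $M=\bar n_1$ is the only pole at which $\bar C=\bar n_1$. If the $\bar n_\sigma$ are also nearly equal, then
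$$
\bar C'(\bar n_1)=1-\frac{\prod_{\sigma\ge2}(\bar n_1-\bar n_\sigma)}{P_+(\bar n_1)}\ne0 .
$$

By eq. (5.3), ${\cal R}$ has a pole at $\bar C=\bar n_1$. The right side therefore has a pole at *every* solution of $\bar C(M)=\bar n_1$. It follows that this equation has exactly one solution, and that this solution is simple. The degree $K-1$ must then equal 1. This proves Result III.

For $K=2$ and $K=3$, the gas of §3 is thus minimal among all ideal gases.

### 5.2 Reciprocal statistics

We call a gas *reciprocal* if $c_ag_{ab}=c_bg_{ba}$ and $e_a=c_aG_a$ for some real $c_a\neq0$. This is the structure suggested by Bethe equations with antisymmetric two-body phase shifts [15], in which species $a$ has momentum $e_ap$.

A *spinon-holon gas* is a representing gas with the half-filled singlet as its vacuum, in the following sense. Its neutral species, those carrying no boson number, by themselves represent the model with $L=0$. In that representation they are absent from the ground state, meaning that $\xi_a\to0$ as $t\to-\infty$ at fixed $\eta$.

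The gas of ref. [6] has both properties, with $c=(1,1,-1)$. So does the gas of §3, by eqs. (3.5) and (3.7).

**Result IV.** *A reciprocal spinon-holon gas for the SU($K,L$) model has at least $2K+L-2$ species.*

The boson densities cover an open subset of $\mathbb R^L$. By eq. (5.2), at least $L$ species carry boson number. It is therefore enough to take $L=0$ and prove $r\ge2K-2$.

Write $\partial_0=\partial/\partial t$ and $\partial_\sigma=\partial/\partial\ln y_\sigma$. For $0\le\alpha,\beta\le K$ define
$$
Q_{\alpha\beta}=\sum_ac_a^{-1}\,(\partial_\alpha\ln z_a)\,\partial_\beta\ell_a .\tag{5.4}
$$
The $\ln z_a$ are linear functions, and ${\rm d}w_a=-w_a(1+w_a){\rm d}\ell_a$. Differentiating eq. (2.11) therefore gives
$$(J\,\partial_\beta\partial_\gamma\ell)_a=w_a(1+w_a)\,\partial_\beta\ell_a\,\partial_\gamma\ell_a .$$
By reciprocity the matrix $c_a^{-1}J_{ab}$ is symmetric. Using $\partial_\alpha\ln z=J\partial_\alpha\ell$, we obtain
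$$
\partial_\gamma Q_{\alpha\beta}=\sum_a\Gamma_a\,\partial_\alpha\ell_a\,\partial_\beta\ell_a\,\partial_\gamma\ell_a,\qquad\Gamma_a=\frac{w_a(1+w_a)}{c_a}\ne0 .\tag{5.5}
$$
This expression is symmetric in all three indices.

Since $e_a/c_a=G_a$, the quantity $Q_{0\tau}$ equals $\partial_\tau\ln\lambda$ up to a constant. For $\sigma,\tau\ge1$, eqs. (5.5) and (2.7) then give
$$
\partial_0Q_{\sigma\tau}=\partial_\sigma Q_{0\tau}=\partial_\sigma\partial_\tau\ln\lambda=-\partial_0\partial_\tau\ln(1+y_\sigma X).\tag{5.6}
$$
Consequently the combination
$$
Q_{\sigma\tau}+\partial_\tau\ln(1+y_\sigma X)=Q_{\sigma\tau}+\frac{y_\sigma X}{1+y_\sigma X}\,(\delta_{\sigma\tau}-\bar n_\tau)
$$
does not depend on $t$.

As $t\to-\infty$, all $w_a\to\infty$, so $J^{-1}\to0$ and $Q_{\sigma\tau}\to0$. In the same limit $X\to\infty$ and $\bar n_\tau\to1/K$. At $t=0$ we have $X=0$. Comparing the two ends yields
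$$
Q_{\sigma\tau}\big|_{t=0}=\delta_{\sigma\tau}-\frac1K\qquad\text{for all }\eta .\tag{5.7}
$$

Fix a point $(0,\eta)$, and define linear forms on $\mathbb R^K$ by $\chi_a(u)=\sum_\sigma u_\sigma\partial_\sigma\ell_a$. The right side of eq. (5.7) is constant, so eq. (5.5) gives
$$
\sum_a\Gamma_a\,\chi_a(u)\,\chi_a(u')\,\chi_a(u'')=0\qquad\text{for all }u,u',u''.\tag{5.8}
$$

By eqs. (5.5) and (5.6), the Hessian of $\ln\lambda$ with respect to $\eta$ is $\sum_a\Gamma_a(\partial_0\ell_a)\chi_a(u)\chi_a(u')$. At $t=0$ we have $\lambda=\sum_\sigma y_\sigma$, and this Hessian has rank $K-1$. The image $V$ of the map $u\mapsto(\chi_a(u))_a$ thus has dimension at least $K-1$.

Discard the species for which $\chi_a$ vanishes identically, and let $r'\le r$ be the number that remain. Choose $u''$ so that none of the remaining $\chi_a(u'')$ is zero. The diagonal bilinear form with coefficients $\Gamma_a\chi_a(u'')$ is then nondegenerate on $\mathbb R^{r'}$. By eq. (5.8), $V$ is contained in its own orthogonal complement for this form. Therefore
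$$r\ge r'\ge2\dim V\ge2(K-1),$$
which proves Result IV.

## §6. Discussion

We compare the present description with three earlier ones.

The freezing method [6,12] and the transfer matrix [8,9] give the potential (2.6) efficiently. They do not supply a set of free particles for the chain: the first subtracts a phonon contribution, and the second works with the letters themselves.

Squeezed strings [16] and extended Young tableaux [17] label the levels of the finite SU($K$) chain. The strings have unbounded length, and the tableaux do not give a product formula for a fixed set of species. Result II gives such a formula, with holons included.

At half filling and in the thermodynamic limit, our neutral species are the lattice counterparts of those in ref. [11], and we claim no novelty for that special case. The new results are the inclusion of holons at arbitrary doping, the level-by-level correspondence, and the lower bounds. Reference [11] also gives a description with only $K+1$ species, one of which is counted with alternating signs. That species has $\ell<0$ and is not a particle in the sense of §2.2. The requirement of finite positive densities is therefore essential in Result IV.

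The proofs of Results I and II do not use the shape or the sign of the dispersion. They need only $\epsilon(N)=0$, which may be imposed as a convention, and a total variation bounded in $N$. With the corresponding vacuum energy and bound on $R$, they also apply to the Polychronakos-Frahm and Frahm-Inozemtsev chains covered by the conjecture of ref. [9]. They cover $L>K$ as well, because exchanging bosons with fermions and reversing the order of the letters interchanges cuts and non-cuts.

One question remains open. For $K\ge4$, we have not excluded a gas with $K+L<r<2K+L-2$ that is not reciprocal, or that is not a spinon-holon gas in the sense of §5.2.

## §7. Summary

The SU($K,L$) *t-J* model with inverse-square interaction is an ideal gas of $K$ spinons, $K-2$ composites and $L$ holons, with the statistical matrix (3.4). The equivalence holds at all temperatures and chemical potentials, and it contains the known g-on and parafermion descriptions as limits. Haldane's counting is exact for every ring size. For $K\ge3$ no ideal gas of the elementary spinons and holons alone reproduces the thermodynamics. The number $2K+L-2$ is minimal among all ideal gases for $K\le3$, and among reciprocal spinon-holon gases for every $K$.

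## Appendix A: Order of the Letters and Proof of Eq. (2.6)

Give each word the product of the fugacities of its letters as a weight. A set $I\subset\{1,\dots,N-1\}$ divides the word into segments. The total weight of the words with no cut outside $I$ factorizes over these segments. A segment without cuts is a sorted multiset with no repeated fermion, so its total weight does not depend on the order of the letters. By inclusion and exclusion, the same is true for the words whose set of cuts is exactly $I$.

For letters $\alpha$ and $\beta$, let $A_{\alpha\beta}(t)$ be the fugacity of $\beta$, multiplied by $e^t$ if $\alpha\beta$ forms a cut. Let $\psi$ have the component $q_{k-1}$ on boson $k$ and $q_k$ on fermion $k$.

Apart from the factor $e^t$, flavor $l$ contributes $x_lq_{l-1}+y_lq_l=q_{l-1}\kappa_l$ to $A\psi$. If $\alpha$ is fermion $k$ or boson $k+1$, a cut occurs exactly when $\beta$ has flavor $\le k$. Hence
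$$
(A\psi)_\alpha=e^t\lambda_k+\lambda-\lambda_k=\lambda(1-X\lambda_k)=\lambda\psi_\alpha .
$$

The partition function is a matrix element of $A(t_1)\cdots A(t_{N-1})$ between fixed positive vectors, where $t_j=-\epsilon(j)/T$. The vector $\psi$ is positive and smooth in $t$. Each component of $\psi(t_{j+1})$ therefore differs from that of $\psi(t_j)$ by at most a factor $\exp(c|t_{j+1}-t_j|)$, with $c$ independent of $N$. The matrices are positive and $\sum_j|t_{j+1}-t_j|\le\pi^2/T$. It follows that
$$\ln Z=\sum_j\ln\lambda(t_j)+O(1),$$
which gives eq. (2.6).

## Appendix B: Reconstruction of a Word from Its Pattern

Suppose that the marked word $U_{k-1}$ and the subword of flavor $k$ are given, so that the class of every letter is known. The patterns of $s_k$ and $b_k$ are two strings of bits, which we call the S string and the B string. By eq. (3.9), their lengths equal the numbers of letters in the two classes. Together they contain as many bits of each age as there are letters of that age.

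We build $U_k$ from left to right. Each step uses one bit, and appends the next old or the next new letter according to that bit. The bit is selected by three rules.

1. After a letter of class S, take the first unused bit of the S string.
2. At the start, or after a letter of class B, take the first unused bit of the B string.
3. If rule 2 finds the B string exhausted, take the last bit of the S string.

A letter of the required age is always available, since bits and letters of each age are equal in number.

A block of $m$ letters ending in class B contains one B letter and $m-1$ S letters. It uses one B bit and $m-1$ S bits. At the start of each block, the unused bits of either string are therefore as many as the unused letters of that class.

If a B bit remains, rule 1 is applied once after each S letter and cannot fail, and the block ends at the next B letter. If no B bit remains, only S letters are left, and rules 3 and 1 use exactly the remaining S bits. The procedure thus always terminates with a complete word.

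Rule 1 makes the bit of each non-final letter of a block equal to the age of its successor. Rules 2 and 3 make the bit of the final letter equal to the age of the first. The resulting word therefore has the prescribed bits. Conversely, any word with these bits obeys the three rules, so the word is unique.
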